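\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\usepackage[T1]{fontenc}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\I}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Quasi-invariance under the DNLS gauge]
{A short proof of the quasi-invariance of Gaussian measures under the periodic DNLS gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genovese, Luc\`a and Tzvetkov showed that, for every $s>\frac12$, the gauge maps of the
periodic derivative NLS leave the Gaussian measure with covariance $[1+(-\Delta)^s]^{-1}$
quasi-invariant, and that on each ball of $L^2(\T)$ the density lies in $L^p$ for some $p>1$.
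We give a short, self-contained proof. It uses only the second derivative of the $H^s$ energy
along the gauge flow. Unlike the first derivative, this can be estimated by taking absolute
values, so no multilinear Gaussian computation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T:=\R/2\pi\Z$. For $u\in L^2(\T)$, write $\I[u]:=\partial_x^{-1}|u|^2$ for the mean-zero
primitive of $|u|^2-\frac1{2\pi}\int_\T|u|^2$. The gauge maps of the periodic derivative
nonlinear Schr\"odinger equation (DNLS), due to Herr \cite{Herr}, are
\begin{equation}\label{eq:gauge}
\G_\alpha u:=e^{i\alpha\I[u]}u,\qquad \alpha\in\R .
\end{equation}
They preserve $|u|$, and $\I$ is continuous from $L^2$ to $L^\infty$. Hence they form a group of
homeomorphisms of $L^2(\T)$ which preserves every ball $B(R):=\{\|u\|_{L^2}\le R\}$.

Fix $s>\frac12$. Let $(g_n)_{n\in\Z}$ be independent standard complex Gaussian variables on a
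probability space $\Omega$, and let $\gamma_s$ be the law in $L^2(\T)$ of
\begin{equation}\label{eq:X}
X:=\sum_{n\in\Z}\frac{g_n}{(1+|n|^{2s})^{1/2}}\,e^{inx}.
\end{equation}
Given $R>0$, put $\tilde\gamma_s(A):=\gamma_s(A\cap B(R))$. The purpose of this note is to give a
simple proof of the following theorem of Genovese, Luc\`a and Tzvetkov \cite[Theorem 1.1]{GLT}.

\begin{theorem}\label{th:main}
For all $s>\frac12$, $R>0$ and $\alpha\in\R$ there exist $p_0>1$ and a function $\rho_\alpha$,
belonging to $L^p(\tilde\gamma_s)$ whenever $1\le p<p_0$, such that
\begin{equation}\label{eq:main}
\tilde\gamma_s(\G_\alpha A)=\int_A\rho_\alpha\,d\tilde\gamma_s
\qquad\text{for every Borel set }A\subset L^2(\T).
\end{equation}
For $\alpha\ne0$ one can take $p_0=(1-e^{-cR^2|\alpha|})^{-1}$, where $c>0$ depends only on $s$.
\end{theorem}

Since $R$ is arbitrary, $\gamma_s$ itself is quasi-invariant. As explained in \cite{GLT}, the
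classical theorems of Ramer \cite{Ramer} and Cruzeiro \cite{Cruzeiro} do not apply to
$\G_\alpha$. Under a small mass assumption, the case $s=1$ had been treated by Nahmod,
Rey-Bellet, Sheffield and Staffilani \cite{NRSS}, and integer $s\ge2$ by Genovese, Luc\`a and
Valeri \cite{GLV}.

To our knowledge, the only earlier proof for all $s>\frac12$ is that of \cite{GLT}. It follows
the method of Tzvetkov \cite{Tz} (see \cite{GLT2,CT,TV} for later versions of this method), which
calls for moment bounds on the first derivative of $\|\G_\alpha u\|_{H^s}^2$ at $\alpha=0$. Taking
absolute values in that derivative brings in the $H^{s-1/2}$ norm, which is infinite
$\gamma_s$-almost surely. Random cancellations must therefore be exhibited. In \cite{GLT} this is
done by a case-by-case study of Wick contractions, followed by hypercontractivity and tail
estimates. The Galerkin truncation used there also requires a stability theory and a bound on its
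Jacobian.

Two changes remove these steps. First, we discretise in space. On a grid the gauge is still a
rotation of the phases by angles which depend only on the moduli, so it is explicit and preserves
Lebesgue measure exactly. Second, and this is the main point, we differentiate twice. If
$\mu(\alpha)$ is the Gaussian measure of a transported set, the first derivative of the energy
enters $(-\log\mu)''$ only through minus a variance, and can be discarded. What remains is the
second derivative of the energy. This is a double commutator, so it gains one more derivative,
and Cauchy--Schwarz bounds it by norms which are almost surely finite. The result is an inequality
$y''\le\kappa^2y$ for $y=\mathrm{const}-\log\mu$. As $y$ is positive on the whole line, this forces
$|y'|\le\kappa y$, which gives the theorem for all $\alpha$ at once.

Several ingredients are borrowed. That an upper bound on the second variation of the energy
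suffices to compare a measure with its transforms is the principle behind Pfister's proof of the
Mermin--Wagner theorem \cite{Pfister}; see \cite{Richthammer,MP} for transformations which depend
on the configuration. Lemma \ref{lem:sets} is a differential form of that principle. The view of
$\G_\alpha$ as a phase shift at fixed modulus is central in \cite{NRSS}, and our discrete flow is
modelled on the nonlinear step of the split-step Fourier scheme \cite{WH}. The use of H\"older's
inequality with an exponent of size $\log(1/\mu)$ comes from \cite{Tz}, and the frequency
splitting of Section \ref{sect:prop} from \cite{Bourgain}. We deduce the integrability of
$\rho_\alpha$ from \eqref{eq:limit} as in \cite{GLT}. Second time derivatives of Sobolev norms
also appear in \cite{CT}, where they serve to prove singularity. No result of these papers is used
in the proof.

Section \ref{sect:finite} sets up the discretisation. Section \ref{sect:proof} derives Theorem
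\ref{th:main} from one moment bound, Proposition \ref{prop:moments}. The deterministic estimate
behind that bound is in Section \ref{sect:W}, and Section \ref{sect:prop} completes its proof.

\subsection*{Notations}
Norms and inner products on $\T$ refer to the measure $dx/2\pi$; this convention only rescales
$R$. We write $u=\sum_n\hat u(n)e^{inx}$, $\langle n\rangle:=(1+n^2)^{1/2}$ and
$\|u\|_{H^r}^2:=\sum_n\langle n\rangle^{2r}|\hat u(n)|^2$. For real $K\ge1$, $E_K$ is the space of
trigonometric polynomials of degree at most $K$, $P_K$ is the orthogonal projection onto $E_K$,
and $\Delta_K:=P_{2K}-P_K$. A dyadic number is an element of $\{1,2,4,\dots\}$. The constants in
$\lesssim$ and $\simeq$ depend only on $s$.

We need three textbook inequalities:
\begin{align}
\big\|(|g_1|^2+\dots+|g_d|^2)^{1/2}\big\|_{L^p(\Omega)}&\le\sqrt{d+p}
  &&(p\ge2),\label{eq:chi}\\
\|v\|_{L^\infty}&\le2(2\pi K)^{1/p}\|v\|_{L^p}
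  &&(v\in E_K,\ p\ge1),\label{eq:nik}\\
\big\||u|^2\big\|_{H^r}&\le C_r\|u\|_{L^\infty}\|u\|_{H^r}
  &&(r>0).\label{eq:product}
\end{align}
The first holds because the $q$-th moment of $|g_1|^2+\dots+|g_d|^2$ is $d(d+1)\cdots(d+q-1)$.
The second holds because $\|v'\|_{L^\infty}\le K\|v\|_{L^\infty}$, so that
$|v|\ge\frac12\|v\|_{L^\infty}$ on an interval of length $1/K$. For the third, approximating $u$ by
its de la Vall\'ee Poussin mean in $E_{2K}$ gives
$\|(1-P_{4K})|u|^2\|_{L^2}\le4\|u\|_{L^\infty}\|(1-P_K)u\|_{L^2}$; one then multiplies by $K^r$ and
sums the squares over dyadic $K$.

\section{Approximated flow}\label{sect:finite}

For an integer $N\ge1$ let $J:=2N+1$ and $x_j:=2\pi j/J$, $1\le j\le J$. The map
$u\mapsto(u(x_j))_j$ is a linear isomorphism from $E_N$ onto $\C^J$, and
\begin{equation}\label{eq:parseval}
\|u\|_{L^2}^2=\frac1J\sum_{j=1}^J|u(x_j)|^2,\qquad u\in E_N .
\end{equation}
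For $h\in C(\T)$ let $\Pi_Nh$ be the element of $E_N$ which agrees with $h$ at the points $x_j$.
It is real when $h$ is real. We define
\[
\I_N[u]:=\partial_x^{-1}\Pi_N|u|^2,\qquad
\G^N_\alpha u:=\Pi_N\big(e^{i\alpha\I_N[u]}u\big),\qquad u\in E_N .
\]

\begin{lemma}\label{lem:flow}
The maps $\G^N_\alpha$ form a smooth one-parameter group on $E_N$ which preserves the $L^2$ norm
and Lebesgue measure. If $u_N\in E_N$ and $u_N\to u$ uniformly along a sequence $N\to\infty$, then
$\G^N_\alpha u_N\to\G_\alpha u$ in $L^2$ along that sequence.
\end{lemma}

\begin{proof}
Write $u(x_j)=r_je^{i\vartheta_j}$. The real function $\I_N[u]$ depends only on $(r_1,\dots,r_J)$.
The map $\G^N_\alpha$ fixes each $r_j$ and translates $\vartheta_j$ by $\alpha\I_N[u](x_j)$. The
first assertion follows, by \eqref{eq:parseval} and Fubini's theorem.

By \eqref{eq:parseval}, $\|\Pi_Nh\|_{L^2}\le\|h\|_{L^\infty}$. Since $\Pi_N$ fixes $E_N$ and
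trigonometric polynomials are dense in $C(\T)$, we have $\Pi_Nh_N\to h$ in $L^2$ whenever
$h_N\to h$ in $C(\T)$. Apply this to $h_N=|u_N|^2$. As $\partial_x^{-1}$ is bounded from $L^2$ to
$C(\T)$, we get $\I_N[u_N]\to\I[u]$ uniformly. Now apply it to $h_N=e^{i\alpha\I_N[u_N]}u_N$.
\end{proof}

On the grid, frequencies add modulo $J$. We therefore replace $1+|\xi|^{2s}$ by the $J$-periodic
symbol
\[
\lambda_N(\xi):=1+|S_N(\xi)|^{2s},\qquad S_N(\xi):=\frac J\pi\sin\frac{\pi\xi}J,\qquad\xi\in\R .
\]
We have $\lambda_N(n)\simeq\langle n\rangle^{2s}$ for $|n|\le N$, and $\lambda_N(n)\to1+|n|^{2s}$
as $N\to\infty$. On $E_N$, with Lebesgue measure $du$, we introduce the energy and the probability
measure
\[
Q_N(u):=\sum_{|n|\le N}\lambda_N(n)|\hat u(n)|^2,\qquad
\gamma_{s,N}(du):=Z_N^{-1}e^{-Q_N(u)}\,du .
\]
Thus $\gamma_{s,N}$ is the law of $X_N:=\sum_{|n|\le N}\lambda_N(n)^{-1/2}g_ne^{inx}$. We also put
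$X_\infty:=X$.

\begin{lemma}\label{lem:blocks}
For $1\le N\le\infty$, $K\ge1$ and $p\ge2$,
\begin{align}
\big\|\|\Delta_KX_N\|_{L^2}\big\|_{L^p(\Omega)}&\lesssim K^{-s}(\sqrt K+\sqrt p),
\label{eq:block2}\\
\big\|\|\Delta_KX_N\|_{L^\infty}\big\|_{L^p(\Omega)}&\lesssim\sqrt p\,K^{\frac1p+\frac12-s}.
\label{eq:blockinf}
\end{align}
Moreover, there is a sequence $N\to\infty$ along which, almost surely, $X_N\to X$ uniformly.
\end{lemma}

\begin{proof}
The block $\Delta_KX_N$ has at most $4K$ modes, each of variance $\lesssim K^{-2s}$. So
\eqref{eq:block2} follows from \eqref{eq:chi}. For each $x$, the Gaussian variable
$\Delta_KX_N(x)$ has variance $\lesssim K^{1-2s}$, hence $L^p(\Omega)$ norm
$\lesssim\sqrt p\,K^{1/2-s}$. Fubini's theorem and \eqref{eq:nik} then give \eqref{eq:blockinf}.

Fix $p\ge2$ with $\frac1p<s-\frac12$. By \eqref{eq:blockinf}, the series
$X_N=P_1X_N+\sum_{K\text{ dyadic}}\Delta_KX_N$ converges in $L^p(\Omega;C(\T))$, uniformly in
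$N\le\infty$. Each term tends to the corresponding term of $X$ as $N\to\infty$. Hence $X_N\to X$
in $L^p(\Omega;C(\T))$, and a subsequence converges almost surely.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sect:proof}

The only quantity we have to estimate is
\begin{equation}\label{eq:defW}
W_N(u):=\frac{d^2}{d\alpha^2}Q_N(\G^N_\alpha u)\Big|_{\alpha=0},\qquad u\in E_N .
\end{equation}
The following bound is proved in Sections \ref{sect:W} and \ref{sect:prop}.

\begin{proposition}\label{prop:moments}
There are $C_0=C_0(s)>0$ and $p_*=p_*(s,R)\ge2$ such that
\[
\|1_{B(2R)}W_N\|_{L^p(\gamma_{s,N})}\le C_0R^4p\qquad\text{for all }N\ge1,\ p\ge p_* .
\]
\end{proposition}

Set $\kappa:=(eC_0)^{1/2}R^2$ and $\theta=\theta(\alpha):=e^{-\kappa|\alpha|}$.

\begin{lemma}\label{lem:sets}
For all $N\ge1$, $\alpha\in\R$ and Borel sets $A\subset E_N\cap B(2R)$,
\[
\gamma_{s,N}(\G^N_\alpha A)\le e^{p_*}\gamma_{s,N}(A)^{\theta}.
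\]
\end{lemma}

\begin{proof}
If $A$ is Lebesgue null, both sides vanish. Otherwise let $q(\alpha,u):=Q_N(\G^N_\alpha u)$. By
Lemma \ref{lem:flow},
\[
\mu(\alpha):=\gamma_{s,N}(\G^N_\alpha A)=Z_N^{-1}\int_Ae^{-q(\alpha,u)}\,du\in(0,1].
\]
Since $A$ is bounded, we may differentiate under the integral. Put $y:=p_*-\log\mu\ge p_*$, and
let $\nu_\alpha$ be the probability measure on $A$ proportional to $e^{-q(\alpha,u)}du$. With
primes denoting derivatives in $\alpha$,
\[
y''=\int q''\,d\nu_\alpha-\operatorname{Var}_{\nu_\alpha}(q')
\le\int q''\,d\nu_\alpha=\frac1{\mu(\alpha)}\int_{\G^N_\alpha A}W_N\,d\gamma_{s,N}.
\]
The last equality holds because $q''(\alpha,u)=W_N(\G^N_\alpha u)$, by the group property. As
$\G^N_\alpha A\subset B(2R)$, H\"older's inequality and Proposition \ref{prop:moments} bound the
right-hand side by $C_0R^4p\,\mu(\alpha)^{-1/p}$ for any $p\ge p_*$. We choose $p=y(\alpha)$, for
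which $\mu(\alpha)^{-1/p}\le e$, and obtain
\begin{equation}\label{eq:ode}
y''\le\kappa^2y\quad\text{and}\quad y>0\qquad\text{on }\R .
\end{equation}

We claim that $|y'|\le\kappa y$. By \eqref{eq:ode}, the function $z:=y'+\kappa y$ satisfies
$z'\le\kappa z$. If $z(\alpha_0)<0$ for some $\alpha_0$, then for all $\alpha\ge\alpha_0$
\[
y'(\alpha)\le z(\alpha)\le e^{\kappa(\alpha-\alpha_0)}z(\alpha_0)\le z(\alpha_0)<0,
\]
and $y$ would eventually be negative. Hence $y'\ge-\kappa y$. The same argument for
$\alpha\mapsto y(-\alpha)$ gives $y'\le\kappa y$.

It follows that $y(\alpha)\ge\theta y(0)\ge-\theta\log\mu(0)$, which is the assertion.
\end{proof}

We now let $N\to\infty$ along the sequence of Lemma \ref{lem:blocks}. By Lemma \ref{lem:flow},
almost surely $X_N\to X$ and $\G^N_{-\alpha}X_N\to\G_{-\alpha}X$ in $L^2$. Let $A\subset B(R)$ be
closed, and for $0<\varepsilon<R$ let $A_\varepsilon\subset B(2R)$ be its closed
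$\varepsilon$-neighbourhood in $L^2$. Almost surely,
\[
1_A(\G_{-\alpha}X)\le\liminf_N1_{A_\varepsilon}(\G^N_{-\alpha}X_N),\qquad
\limsup_N1_{A_\varepsilon}(X_N)\le1_{A_\varepsilon}(X).
\]
Fatou's lemma and Lemma \ref{lem:sets} therefore give
\[
\gamma_s(\G_\alpha A)\le\liminf_N\gamma_{s,N}\big(\G^N_\alpha(A_\varepsilon\cap E_N)\big)
\le e^{p_*}\limsup_N\gamma_{s,N}(A_\varepsilon\cap E_N)^\theta
\le e^{p_*}\gamma_s(A_\varepsilon)^\theta .
\]
As $\varepsilon\downarrow0$ we get $\gamma_s(\G_\alpha A)\le e^{p_*}\gamma_s(A)^\theta$. This extends
to all Borel sets $A\subset B(R)$ by inner regularity of the finite measure
$A\mapsto\gamma_s(\G_\alpha A)$. Since $B(R)$ is invariant, we have proved that
\begin{equation}\label{eq:limit}
\tilde\gamma_s(\G_\alpha A)\le e^{p_*}\tilde\gamma_s(A)^\theta
\qquad\text{for every Borel set }A\subset L^2(\T).
\end{equation}

The Radon--Nikodym theorem now provides $\rho_\alpha\ge0$ satisfying \eqref{eq:main}. Clearly
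$\rho_0=1$, so let $\alpha\ne0$. For $t>0$, \eqref{eq:limit} with $A=\{\rho_\alpha>t\}$ gives
$t\,\tilde\gamma_s(A)\le e^{p_*}\tilde\gamma_s(A)^\theta$, that is,
\[
\tilde\gamma_s(\rho_\alpha>t)\le(e^{p_*}/t)^{p_0},\qquad p_0:=(1-\theta)^{-1}>1 .
\]
Hence $\rho_\alpha\in L^p(\tilde\gamma_s)$ for $1\le p<p_0$. This proves Theorem \ref{th:main},
with $c=(eC_0)^{1/2}$.\qed

\section{The second derivative of the energy}\label{sect:W}

In this section $n,k,l,m$ and $n_1,\dots,n_4$ are integers in $[-N,N]$, and $\equiv$ is congruence
modulo $J$. The function $\delta(\xi):=\operatorname{dist}(\xi,J\Z)$ is even and subadditive, and
$\delta(n)=|n|$. We begin with a bound on the divided differences
\[
D(n,k,l):=\frac{\lambda_N(n+k+l)-\lambda_N(n+k)-\lambda_N(n+l)+\lambda_N(n)}{kl},\qquad kl\ne0 .
\]

\begin{lemma}\label{lem:symbol}
We have $|D(n,k,l)|\lesssim\max(|n|,|k|,|l|)^{2s-2}$.
\end{lemma}

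\begin{proof}
Since $2s>1$, the derivative $\lambda_N'$ is locally absolutely continuous, and so
\[
D(n,k,l)=\int_0^1\!\!\int_0^1\lambda_N''(n+tk+t'l)\,dt\,dt' .
\]
Outside $J\Z$ we have $\lambda_N''(\xi)=2s|S_N(\xi)|^{2s-2}\big(2s\cos^2(\pi\xi/J)-1\big)$. As
$|S_N|\simeq\delta$, this gives $|\lambda_N''|\lesssim\delta^{2s-2}$.

Let $K:=\max(|n|,|k|,|l|)$ and assume, by symmetry, that $|k|\ge|l|$. If $s\ge1$, it suffices to
note that $\delta(n+tk+t'l)\le3K$. If $s<1$ and $|k|<K/4$, then $|n|=K$ and
$\delta(n+tk+t'l)\ge K/2$, which again suffices. Finally, let $s<1$ and $|k|\ge K/4$. Among
intervals of length $|k|<J$, the mean of $\delta^{2s-2}$ is largest on the one centred at $0$. Thus
\[
\int_0^1\delta(n+tk+t'l)^{2s-2}\,dt\le\frac{(|k|/2)^{2s-2}}{2s-1}\lesssim K^{2s-2}.\qedhere
\]
\end{proof}

From now on we fix exponents $a,b$, depending only on $s$, with
\begin{equation}\label{eq:ab}
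a>0,\qquad 0<b<\tfrac12,\qquad a+b=s-\tfrac12 .
\end{equation}
Both are strictly below the regularity threshold $s-\frac12$ of $X$.

\begin{lemma}\label{lem:W}
For all $N\ge1$ and $u\in E_N$,
\[
|W_N(u)|\lesssim\|u\|_{L^\infty}^2\|u\|_{H^a}^2\|u\|_{H^b}^2 .
\]
\end{lemma}

\begin{proof}
We may assume $u\ne0$. Put $w:=\Pi_N|u|^2$ and $\varphi:=\I_N[u]$, so that $\hat\varphi(0)=0$ and
$\hat\varphi(k)=\hat w(k)/(ik)$ for $k\ne0$. On $E_N$, let $\Lambda$ be the Fourier multiplier with
symbol $\lambda_N$, and let $\Phi v:=\Pi_N(\varphi v)$. The operator $\Phi$ multiplies $v(x_j)$ by
the real number $\varphi(x_j)$. Hence it is self-adjoint and $\G^N_\alpha u=e^{i\alpha\Phi}u$.
Differentiating $Q_N(\G^N_\alpha u)=\langle e^{-i\alpha\Phi}\Lambda e^{i\alpha\Phi}u,u\rangle$
twice, we find
\[
W_N(u)=-\big\langle(\Lambda\Phi^2-2\Phi\Lambda\Phi+\Phi^2\Lambda)u,u\big\rangle .
\]
Now $\widehat{\Phi v}(m)=\sum_{n+k\equiv m}\hat\varphi(k)\hat v(n)$, and $\lambda_N$ is
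$J$-periodic. After symmetrising the middle term in $k$ and $l$, we obtain
\begin{equation}\label{eq:Wsum}
W_N(u)=\sum_{\substack{n+k+l\equiv m\\ kl\ne0}}
D(n,k,l)\,\hat w(k)\,\hat w(l)\,\hat u(n)\,\overline{\hat u(m)} .
\end{equation}

We dominate the four factors by the single sequence
\[
f(n):=|\hat u(n)|+|\hat u(-n)|+\frac{|\hat w(n)|}{\|u\|_{L^\infty}},\qquad
\|f\|_r^2:=\sum_{|n|\le N}\langle n\rangle^{2r}f(n)^2 .
\]
Since $|u|^2\in E_{2N}$, the number $\hat w(n)$ is a sum of at most two Fourier coefficients of
$|u|^2$. Their frequencies are congruent to $n$, hence of modulus at least $|n|$. So
$\|w\|_{H^r}\le\sqrt2\,\||u|^2\|_{H^r}$ for $r>0$, and \eqref{eq:product} gives
\begin{equation}\label{eq:f}
\|f\|_r\lesssim\|u\|_{H^r},\qquad r\in\{a,b\}.
\end{equation}

The frequencies $n,k,l,-m$ in \eqref{eq:Wsum} add up to $0$ modulo $J$. By subadditivity of
$\delta$, the modulus of each is at most the sum of the moduli of the other three. Relabel them as
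$n_1,\dots,n_4$ in order of decreasing modulus. Then $\max(|n|,|k|,|l|)\simeq|n_1|\ge1$ and
$|n_2|\ge|n_1|/3$. We group the terms according to the dyadic $K$ with $K\le|n_1|<2K$. By Lemma
\ref{lem:symbol},
\[
|W_N(u)|\lesssim\|u\|_{L^\infty}^2\sum_{K\text{ dyadic}}K^{2s-2}
\sum_{|n_3|,|n_4|<2K}f(n_3)f(n_4)
\sum_{\substack{K/3\le|n_1|,|n_2|<2K\\ n_1+n_2\equiv-n_3-n_4}}f(n_1)f(n_2).
\]
In the innermost sum $n_1$ and $n_2$ determine each other, so Cauchy--Schwarz bounds it by
$\sum_{K/3\le|n|<2K}f(n)^2$. Since $b<\frac12$, Cauchy--Schwarz also gives
$\sum_{|n|<2K}f(n)\lesssim K^{1/2-b}\|f\|_b$. As $(2s-2)+(1-2b)=2a$, we arrive at
\[
|W_N(u)|\lesssim\|u\|_{L^\infty}^2\|f\|_b^2\sum_{K\text{ dyadic}}K^{2a}\sum_{K/3\le|n|<2K}f(n)^2
\lesssim\|u\|_{L^\infty}^2\|f\|_b^2\|f\|_a^2 ,
\]
and \eqref{eq:f} ends the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:moments}}\label{sect:prop}

We bound the three norms in Lemma \ref{lem:W}, using the mass constraint below a frequency $M$ and
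Lemma \ref{lem:blocks} above it. Put $q:=6p$ and define $M$ by
\[
RM^s=\sqrt q .
\]
Since $2s>1$, there is $p_*=p_*(s,R)\ge2$ such that for all $p\ge p_*$
\[
1\le M\le q,\qquad \frac1q\le\frac12\Big(s-\frac12\Big).
\]
In particular $M^{1/q}\le q^{1/q}\le2$.

Let $r\in\{a,b\}$. On the event $\Omega_N:=\{X_N\in B(2R)\}$ we have
\[
\|P_MX_N\|_{H^r}\lesssim RM^r,\qquad\|P_MX_N\|_{L^\infty}\lesssim RM^{1/2}.
\]
For the remaining frequencies we sum \eqref{eq:block2} and \eqref{eq:blockinf} over
$K=M,2M,4M,\dots$. The resulting geometric series converge, with constants depending only on $s$,
because $r<s-\frac12$ and by the choice of $p_*$. We get
\begin{align*}
\big\|\|(1-P_M)X_N\|_{H^r}\big\|_{L^q(\Omega)}
&\lesssim\sum_KK^{r-s}(\sqrt K+\sqrt q)\lesssim M^{r-s}(\sqrt M+\sqrt q)\lesssim RM^r,\\
\big\|\|(1-P_M)X_N\|_{L^\infty}\big\|_{L^q(\Omega)}
&\lesssim\sum_K\sqrt q\,K^{\frac1q+\frac12-s}\lesssim\sqrt q\,M^{\frac1q+\frac12-s}
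\lesssim RM^{1/2}.
\end{align*}
Hence
\[
\big\|1_{\Omega_N}\|X_N\|_{H^r}\big\|_{L^q(\Omega)}\lesssim RM^r,\qquad
\big\|1_{\Omega_N}\|X_N\|_{L^\infty}\big\|_{L^q(\Omega)}\lesssim RM^{1/2}.
\]
By Lemma \ref{lem:W}, H\"older's inequality with six factors, and \eqref{eq:ab},
\[
\|1_{B(2R)}W_N\|_{L^p(\gamma_{s,N})}=\|1_{\Omega_N}W_N(X_N)\|_{L^p(\Omega)}
\lesssim R^6M^{1+2a+2b}=R^6M^{2s}=6R^4p .
\]
This proves Proposition \ref{prop:moments}.\qed

\end{document}
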